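# Fault-tolerant virtual backbones: ratio ln Δ + O(1) for every connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time (ln(1+Δ/m)+9)-approximation for the minimum k-connected m-dominating set problem, for all m ≥ k. The optimal leading term ln Δ was previously known only for k ≤ 3. For larger k the best ratio was about (2k−1) ln Δ. In unit disk graphs we obtain ratio 18 for all m ≥ k, and 3+ε for fixed m. These results follow from a new bound on the number of vertices that lie in minimum separators. With node weights we improve O(k log n) to O(log k · log n), and obtain O(log² k) in unit disk graphs.

## 1. Introduction

Let G=(V,E) be a simple graph with n vertices and maximum degree Δ. A set C ⊆ V is *m-dominating* if every vertex outside C has at least m neighbors in C. It is a *(k,m)-CDS* if in addition G[C] is k-connected, which includes |C| ≥ k+1. We seek a (k,m)-CDS of minimum size, or of minimum nonnegative node weight, and call the optimum value opt. Throughout, m ≥ k ≥ 1, and both are part of the input unless stated otherwise. We write h(j) for the j-th harmonic number and read log k as log(k+1) inside O(·).

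### Previous results

Zhou, Zhang, Huang and Du [1] turn an α-approximation for (2,m)-CDS into an approximation for (3,m)-CDS. Their ratio is α+8+2 ln(2α−6) for α ≥ 4, and 3α+2 ln 2 otherwise. With the algorithm of Shi et al. [2], this gives

$$\ln(\Delta+m-2)+4\ln\ln(\Delta+m-2)+O(1)$$

in general graphs, and a ratio below 27 in unit disk graphs (UDGs).

For arbitrary k, Zhang et al. [3] obtain ratio (2k−1)α₀, where α₀ is the ratio for (1,m)-CDS. They leave open the improvement of the coefficient of ln Δ. Following work of Fukunaga [4] and others, Nutov [5] obtained the best bounds I know for node weights and for UDGs with large k.

| Setting | Previous ratio | This paper |
|---|---|---|
| General, unit weights, k=3 | ln Δ + O(ln ln Δ) [1] | ln(1+Δ/m)+9 |
| General, unit weights, any k | (2k−1)(ln Δ+O(1)) [3] | ln(1+Δ/m)+9 |
| UDG, unit weights | (2k−1)α₀ [3]; min{m/(m−k+1), √k}·O(log² k) [5] | 18; 3+ε for fixed m |
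| General, weighted | O(k log n) [5] | O(log k · log n) |
| UDG, weighted | min{m²/(m−k+1)², k^{2/3}}·O(log² k) [5] | O(log² k) |

Some known constants for small k remain better than ours. For example, (1,1)-CDS has a PTAS in UDGs [6].

### New results

All algorithms run in polynomial time.

**Theorem 1 (unit weights).** The minimum (k,m)-CDS problem has deterministic algorithms with the following ratios.

- (a) ln(1+Δ/m)+9 in general graphs.
- (b) α+O(log(α+1)), given any m-dominating set of size at most α·opt, where α ≥ 1. The implied constant is absolute.
- (c) 18 in UDGs.
- (d) 3+ε in UDGs given with their geometric representation, for fixed m and ε>0.

For k=3, the ratio in (a) is smaller than the ratio from [1,2] for every Δ and m, since the latter exceeds ln(Δ+m−2)+12.

**Theorem 2 (node weights).** The minimum-weight (k,m)-CDS problem admits the following ratios.

- (a) h(Δ+m)+1+h(k)(1+4h(n)) = O(log k · log n) in general graphs.
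- (b) O(log² k) in UDGs given with their geometric representation.

The main tool for Theorem 1 is the following structural result. We write z(A)=Σ_{v∈A} z_v and a⁺=max{a,0}. A *k-separator* is a set of k vertices whose deletion disconnects the graph.

**Theorem 3.** Let G=(V,E) be k-connected, let T be k-dominating, and let z: V→[0,1] vanish outside T. Then the number of vertices of V∖T that lie in some k-separator is at most

$$2z(V)+\sum_{v\in V}\bigl(k-z(N(v))\bigr)^+ .$$

In particular, if every vertex has k neighbors in T, then at most 2|T| vertices outside T lie in k-separators, whatever k is. Allowing z to be fractional is what lets us pay only O(opt) for connectivity, even when T has size about opt·ln Δ.

## 2. Preliminaries

For A ⊆ V, let N(A) be the set of vertices outside A that have a neighbor in A. Put N[A]=A∪N(A) and A\*=V∖N[A]. Call A *proper* if both A and A\* are nonempty. If A is proper, then so is A\*, and N(A\*) ⊆ N(A). In a k-connected graph, every proper set has at least k neighbors.

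We use two standard pointwise inequalities between indicator functions:

$$\mathbf 1_{N(A\cap B)}+\mathbf 1_{N(A\cup B)}\le \mathbf 1_{N(A)}+\mathbf 1_{N(B)},\tag{1}$$

$$\mathbf 1_{N(A\setminus N(B))}+\mathbf 1_{N(B\setminus N(A))}\le \mathbf 1_{N(A)}+\mathbf 1_{N(B)}\quad\text{if }A\cap B=\emptyset .\tag{2}$$

In each case, a vertex counted on the left lies in N(A)∪N(B). A vertex counted twice lies outside A∪B and is adjacent to both sets.

Adding a vertex with at least k neighbors to a k-connected graph preserves k-connectivity. Hence every superset of a (k,m)-CDS is a (k,m)-CDS, and an instance is feasible exactly when G is k-connected. We assume that it is. We also assume m ≤ Δ, since otherwise V is the only solution.

In a UDG, no vertex has six pairwise nonadjacent neighbors.

## 3. Proof of Theorem 3

A *fragment* is a proper set A with |N(A)|=k. Every k-separator is the neighborhood of a fragment. If A is a fragment, then so is A\*, and N(A\*)=N(A).

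Let S be the set of vertices to be counted. Choose a list 𝓛 of fragments whose neighborhoods cover S. Choose it to minimize Σ|A| and, subject to that, to maximize Σ|A|². Minimality has two immediate consequences.

- Every A∈𝓛 has a *private vertex* p_A∈S∩N(A) that lies in N(B) for no other member B. Otherwise A could be dropped. In particular, the members are distinct.
- Every A∈𝓛 has |A| ≤ (n−k)/2. Otherwise A could be replaced by A\*.

**Step 1: 𝓛 is laminar.** Suppose A,B∈𝓛 intersect and neither contains the other. The set A∩B is proper, so |N(A∩B)| ≥ k. By (1), |N(A∪B)| ≤ k. Since |A∪B| ≤ n−k−1, the set A∪B is proper too.

Hence both sets are fragments and (1) holds with equality. Replacing A,B by A∩B, A∪B preserves the cover and Σ|A|, and increases Σ|A|². This is a contradiction.

We now view 𝓛 as a forest under inclusion, whose leaves are the minimal members. If D is a child of A, then p_D∈N[D] ⊆ N[A] and p_D∉N(A). Thus

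$$p_D\in A\quad\text{for every child }D\text{ of }A.\tag{3}$$

**Step 2: no edge joins two disjoint non-leaves.** Let A,B be disjoint non-leaves, and put A′=A∖N(B) and B′=B∖N(A). By (3), A contains the private vertex of one of its children, and that vertex is not in N(B). So A′≠∅, and likewise B′≠∅.

Both sets are therefore proper. By (2), both are fragments, and their neighborhoods cover N(A)∪N(B). An edge between A and B would give |A′|+|B′|<|A|+|B|, contradicting minimality.

**Step 3: a representative for each member.** Choose u_A∈A as follows.

- If A is a leaf, take any u_A∈A∩T. Such a vertex exists: a vertex of A∖T has k neighbors in T, while |N(A)∩T| ≤ k−1 because p_A∉T.
- Otherwise choose a child D of A, a non-leaf if possible, and put u_A=p_D.

The vertices u_A are distinct. Indeed, leaves are disjoint and use vertices of T, while non-leaves use distinct private vertices, which lie outside T.

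Put K_A=N(u_A)∩A. We have N(u_A) ⊆ K_A∪N(A) and z(N(A)) ≤ k−|N(A)∖T|. Therefore

$$|N(A)\setminus T|\le z(K_A)+\bigl(k-z(N(u_A))\bigr)^+.\tag{4}$$

**Step 4: every vertex lies in at most two sets K_A.** We claim that K_A is disjoint from every grandchild of A.

Let F be a child of a child B of A. Then B is a non-leaf, so the child D with u_A=p_D is a non-leaf too. Suppose p_D has a neighbor in F. Since p_D∉N(F), we get p_D∈F ⊆ B. As p_D∉D, we have B≠D. So B and D are disjoint non-leaves, and p_D∈B has a neighbor in D. This contradicts Step 2 and proves the claim.

Consequently, a vertex can lie in K_A only if A is one of the two smallest members of 𝓛 that contain it.

Summing (4) over 𝓛 now gives

$$|S|\le\sum_{A\in\mathcal L}|N(A)\setminus T|\le 2z(V)+\sum_{v\in V}\bigl(k-z(N(v))\bigr)^+.\qquad∎$$

*The constant 2 is best possible.* Take a row of q disjoint cliques K_{k+1}, let T be their union, and let z=**1**_T. Between consecutive cliques insert two sets of k vertices, joined to each other by a perfect matching. Join the first set completely to the left clique and the second completely to the right clique. The graph is k-connected, and every vertex has k neighbors in T. All 2k(q−1) inserted vertices lie in k-separators, while z(V)=(k+1)q.

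### Pruning

Let C be a (k,m)-CDS and let T ⊆ C be m-dominating in G. The procedure Prune(C,T) deletes vertices of C∖T one at a time, as long as some deletion keeps the induced subgraph k-connected.

**Corollary 4.** Prune(C,T) returns a (k,m)-CDS C′ such that, for every z: V→[0,1] vanishing outside T,

$$|C'|\le |T|+2z(V)+\sum_{v\in C}\bigl(k-z(N(v))\bigr)^+ .$$

*Proof.* The set C′ is m-dominating because it contains T. If |C′| ≥ k+2, every vertex of C′∖T lies in a k-separator of G[C′]. Apply Theorem 3 to G[C′]. The value z(N(v)) is the same there as in G.

If |C′|=k+1 and C′≠T, then |T|=k. Each vertex of T then contributes at least 1 to the sum, so the bound holds. ∎

## 4. Proof of Theorem 1

### 4.1 A linear program

Let x be an optimal solution, of value τ, to

$$\min x(V)\quad\text{s.t.}\quad x(N(v))\ge k,\quad \sum_{u\in N(v)}\min\{x_u,1-x_v\}\ge m(1-x_v),\quad 0\le x_v\le1\qquad(v\in V).$$

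With an auxiliary variable for each minimum, this is a linear program of polynomial size. The second constraint is a compact form of Fukunaga's inequalities for m-domination [4].

The indicator vector of any (k,m)-CDS is feasible, so τ ≤ opt. The second constraint implies x(N(v))+mx_v ≥ m. Summing over v gives

$$n/\tau\le 1+\Delta/m.\tag{5}$$

### 4.2 Sampling

Fix an integer λ ≥ 4. Put each vertex v into a set X independently with probability π_v=min{1,λx_v}. Define

$$z_v=\begin{cases}\min\{1,2x_v\}/\pi_v& v\in X,\\ 0& v\notin X.\end{cases}$$

Then 0 ≤ z ≤ 1, 𝔼|X| ≤ λτ and 𝔼z(V) ≤ 2τ. Define the two shortfalls

$$d_v=\mathbf 1[v\notin X]\,\bigl(m-|N(v)\cap X|\bigr)^+,\qquad s_v=\bigl(k-z(N(v))\bigr)^+ .$$

**Lemma 5.** For every vertex v,

$$\mathbb E\,d_v\le e^{1-\lambda}\qquad\text{and}\qquad \mathbb E\,s_v\le\eta:=\frac{2\,(2/e)^{\lambda/2}}{e\lambda\ln2}\le\frac{0.6}{\lambda}.$$

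*Proof.* For the first bound, let B={u∈N(v): λx_u ≥ 1} and r=m−|B|. We may assume λx_v<1 and r ≥ 1, since otherwise d_v=0. Put μ=λ(1−x_v) ≥ 3 and Y=|(N(v)∖B)∩X|. The second LP constraint gives 𝔼Y ≥ μr.

Every integer j satisfies j⁺ ≤ μ^{j−1}. Since Y is a sum of independent indicators,

$$\mathbb E(r-Y)^+\le\mu^{r-1}\,\mathbb E\mu^{-Y}\le\mu^{r-1}e^{-(1-1/\mu)\mu r}=e^{1-\mu}\bigl(\mu e^{1-\mu}\bigr)^{r-1}\le e^{1-\mu}.$$

The event v∉X is independent of Y and has probability at most e^{−λx_v}. Multiplying gives 𝔼d_v ≤ e^{1−λ}.

For the second bound, redefine B={u∈N(v): x_u ≥ 1/2}, and put R=N(v)∖B and r=k−|B|. We have z=1 on B, so we may assume r ≥ 1. The first LP constraint gives x(R) ≥ r. Put θ=(λ ln 2)/2. Every u∈R satisfies

$$\mathbb E\,e^{-\theta z_u}\le e^{-\lambda x_u/2},$$

because the left side equals 2^{−λx_u} if λx_u ≥ 1, and 1−λx_u/2 otherwise. Using a⁺ ≤ e^{θa−1}/θ, we obtain

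$$\mathbb E\,s_v=\mathbb E\,(r-z(R))^+\le\frac{e^{\theta r-\lambda r/2}}{e\theta}=\frac{(2/e)^{\lambda r/2}}{e\theta}\le\eta .$$

Finally, λη ≤ 8/(e³ ln 2)<0.6 for λ ≥ 4. ∎

### 4.3 The algorithm

We maintain a (k,m)-CDS C, initially V. An *improvement step* chooses X and extends it to an m-dominating set T ⊆ C∪X. There are two versions.

**Version A.** Start with T=X and consider each v with d_v>0. If v∈C, add v to T. Otherwise v has m neighbors in C, and we add d_v of its neighbors from C∖X. Put b=Σ_v d_v.

**Version B.** An m-dominating set D is given. Put T=X∪D and b=|D|. The inclusion D ⊆ C holds initially and will be preserved.

In both versions, compute C′=Prune(C∪X,T). Corollary 4 gives

$$|C'|\le\Gamma:=|X|+b+2z(V)+\sum_{v\in C\cup X}s_v .$$

The variable s_v is independent of the event v∈X. By Lemma 5,

$$\mathbb E\,\Gamma\le\lambda\tau+\mathbb E\,b+4\tau+\eta(|C|+\lambda\tau)\le \mathbb E\,b+(\lambda+4.6)\tau+\eta|C|.$$

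We choose X deterministically with Γ ≤ 𝔼Γ, by the method of conditional expectations. This takes polynomial time. The contribution of v to Γ depends only on whether v∈X and on the number of sampled neighbors u with λx_u<1. The conditional distribution of that number is computable exactly by dynamic programming.

If |C′|<|C|, replace C by C′ and repeat. Otherwise output C. There are at most n steps. In the last step |C| ≤ |C′| ≤ 𝔼Γ, so the output satisfies

$$|C|\le\frac{\mathbb E\,b+(\lambda+4.6)\tau}{1-\eta}.\tag{6}$$

### 4.4 The four ratios

**(a)** Put L=ln(n/τ) ≥ 0. If n ≤ 9τ, output V. Otherwise L>2. Run Version A with an integer λ∈[L+1, L+2.01], so that λ ≥ 4.

Write λ=L+1+σ with 0 ≤ σ ≤ 1.01. Then 𝔼b ≤ ne^{1−λ}=e^{−σ}τ, and σ+e^{−σ}<1.4. By (6),

$$\frac{|C|}{\tau}\le\frac{L+7}{1-0.6/\lambda}=L+7+\frac{0.6(L+7)}{\lambda-0.6}\le L+7+\frac{0.6(\lambda+6)}{\lambda-0.6}<L+9 .$$

Now apply (5) and τ ≤ opt.

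**(b)** Run Version B with λ=max{4,⌈7 ln α⌉}. Then (2/e)^{λ/2} ≤ 1/α, so η ≤ 1.07/(λα). By (6), the ratio is α+λ+O(1).

**(c)** We use the layered construction of Shang et al. [7]. For i=1,…,m, let I_i be a maximal independent set of G−(I₁∪…∪I_{i−1}). Their union D is m-dominating.

Let O be an optimal solution. Each vertex of I_i∖O has at least m neighbors in O, and each vertex of O has at most five neighbors in I_i. So |I_i∖O| ≤ 5·opt/m, and |D| ≤ 6·opt. Version B with λ=4 has η ≤ 0.15. By (6), its ratio is at most 14.6/0.85<18.

**(d)** Say that T *serves* v if v has m neighbors in T, or if v∈T and v has k neighbors in T. This property is monotone in T and depends only on T∩N[v]. An optimal solution O serves every vertex. If T serves every vertex, then Corollary 4 with z=**1**_T gives |Prune(V,T)| ≤ 3|T|.

We find such a T by the shifting technique [8]. Partition the plane into half-open squares of integer side s. For each nonempty square Q, compute a smallest set T_Q ⊆ V that serves all vertices in Q.

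To bound |T_Q|, divide Q into 4s² cells of side 1/2. Each cell induces a clique. From a cell with more than m vertices, take m+1 of them. From any other cell, take all its vertices and k neighbors of each. This shows |T_Q| ≤ 4s²m(k+1), so exhaustive search is polynomial for fixed s and m.

Let Q⁺ be Q enlarged by 1 on every side. Then |T_Q| ≤ |O∩Q⁺|. Over the s² integer shifts of the partition, each point lies in (s+2)² enlarged squares. For the best shift, T=⋃T_Q therefore has size at most (1+2/s)²·opt. Taking s=O(1/ε) completes the proof. ∎

**Remark (optimality).** For all fixed m ≥ k, the coefficient of ln Δ in (a) is optimal unless NP ⊆ DTIME(n^{O(log log n)}). Under this assumption, domination in split graphs has no (1−ε) ln n approximation [9].

Join a connected split graph G₀ completely to a new clique K_{m−1}. Any (k,m)-CDS of the resulting graph restricts to a dominating set of G₀. Conversely, G₀ has a minimum dominating set inside its clique, so opt ≤ γ(G₀)+m, where γ is the domination number. Instances with bounded γ(G₀) can be solved exactly, so the additive m is harmless.

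## 5. Proof of Theorem 2

We raise connectivity one unit at a time, with the usual harmonic accounting [4,5]. The key observation is that a vertex bought during a phase never lies in a separator that remains to be handled in that phase. One cheap vertex can therefore serve as a root for the whole phase.

### 5.1 Phases

Let w be the weight function and O an optimal solution. Start with an m-dominating set D. The greedy algorithm for submodular cover [10], applied to

$$g(D)=\sum_v\min\{m,\ m\,\mathbf 1[v\in D]+|N(v)\cap D|\},$$

gives w(D) ≤ h(Δ+m)·opt. In UDGs we instead use Fukunaga's constant-factor approximation for minimum-weight m-dominating set [4].

Let C consist of D and the k+1 lightest vertices of G. The latter weigh at most opt in total. For the current set C, write f(X)=|N(X)∩C|. We use two facts.

- *If f(X) ≥ k for every proper X, then G[C] is k-connected.* Otherwise some set of fewer than k vertices separates G[C], and one of the resulting components is a proper set with f<k.
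- *Every proper X has |N(X)∩O| ≥ k.* Otherwise, since O is k-dominating, both X and X\* meet O. Then N(X)∩O separates G[O].

Phase ℓ, for ℓ=0,…,k−1, starts with f ≥ ℓ on all proper sets and ends with f ≥ ℓ+1 on all proper sets. Call a proper set *tight* if currently f(X)=ℓ, and put d=k−ℓ. By the second fact,

$$|N(X)\cap(O\setminus C)|\ge d\quad\text{for every tight }X.\tag{7}$$

Since f ≥ ℓ held at the start of the phase,

$$\text{no vertex added during the phase lies in }N(X)\text{ for a set }X\text{ that is still tight.}\tag{8}$$

The existence of a tight set can be tested by minimum-cut computations. If there is one, add the lightest vertex r of V∖C to C. By (7), w(r) ≤ opt/d.

Call a tight set X *active* if r∈X\*. If X is tight but not active, then r∈X by (8), and so X\* is active. It therefore suffices to eliminate all active sets. Adding a vertex v to C eliminates exactly those active sets X with v∈N(X), and creates none.

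If two active sets intersect, then their intersection and union are proper, and by (1) both are active. Hence each vertex u that lies in an active set lies in a unique smallest one, M(u). It is computable by a minimum cut between u and r.

The minimal active sets are called *cores*. A core that meets an active set is contained in it. In particular, cores are pairwise disjoint.

### 5.2 General graphs

We combine the halo method [11,12] with a minimum-density greedy rule in the style of Klein and Ravi [13]. The *halo* of a core K is

$$W_K=\{u:\ M(u)\text{ exists and }K\text{ is the only core contained in }M(u)\}.$$

Halos are pairwise disjoint. Moreover, K ⊆ W_K, and M(u) ⊆ W_K for every u∈W_K.

For each core K, form a digraph on V. Arcs leave only vertices u∈W_K, and they are of two kinds:

- a *free* arc from u to every vertex of M(u);
- a *paid* arc from u to every neighbor v∉C, of cost w(v).

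An *escape path* is a directed path from K to V∖W_K. Its *purchases* are the heads of its paid arcs. Its last arc is necessarily paid, and its last vertex is called its *exit*. All its other purchases lie in W_K.

**Lemma 6.** After the purchases of an escape path for K are added to C, every set X ⊇ K that is still active contains at least two of the old cores.

*Proof.* The set X was active before the addition. No free arc leaves X, by the minimality of M(u). No paid arc of the path leaves X, by (8). So X contains the exit b, and hence the old set M(b). Since b∉W_K, the set M(b) contains a core other than K. ∎

**Lemma 7.** Every core K has d escape paths whose purchase sets are pairwise disjoint subsets of O∖C.

*Proof.* Keep only those paid arcs whose heads lie in O∖C. Route all paid arcs with head v through a new vertex of capacity 1, and leave everything else uncapacitated.

Suppose the maximum flow from K to V∖W_K is less than d. Then there is Z ⊆ O∖C with |Z|<d such that, once the paid arcs with heads in Z are removed, the set Y reachable from K lies in W_K.

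The set Y is the union of the sets M(u) for u∈Y, and all of these contain K. So Y is active. But N(Y)∩(O∖C) ⊆ Z, contradicting (7). An integral flow of value d gives the required paths. ∎

A *star* consists of j ≥ 1 escape paths, for distinct cores, with a common exit b. Its cost is w(b) plus the weight of all other purchases. A star minimizing cost/j can be found in polynomial time: for each b, compute a shortest path from each core, sort these paths by cost, and try every prefix.

Suppose there are q cores. Group the qd paths from Lemma 7 by their exits. Each group is a star. A vertex of O∖C is paid for at most once as an exit. Since halos are disjoint, it is also paid for at most once as a non-exit purchase. So the best star has

$$\text{cost}/j\le \frac{2\,\mathrm{opt}}{qd}.$$

Buy this star, and let q′ be the new number of cores. Give each of its j cores mass 1/2 and every other old core mass 1. The new cores are disjoint, and by Lemma 6 each contains old cores of total mass at least 1. Thus q′ ≤ q−j/2, and

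$$\text{cost}\le\frac{4\,\mathrm{opt}}{d}\cdot\frac{q-q'}{q}\le\frac{4\,\mathrm{opt}}{d}\bigl(h(q)-h(q')\bigr).$$

Repeat until no core remains. Including r, the phase costs at most (1+4h(n))·opt/d. Summing over d=1,…,k proves Theorem 2(a). ∎

### 5.3 Unit disk graphs

After adding r, we replace the greedy procedure by two steps. The first is a single round of Nutov's core covering [5]. The second is the primal-dual method [14], which Fukunaga [4] applied to this problem.

**Step 1: cover the current cores.** Every core K lies inside C. Indeed, K meets C because C is k-dominating and f(K)<k. The set K∩C is then active, so it equals K.

Fix v∉C and choose one neighbor of v from each core adjacent to v. Each chosen vertex is adjacent to at most ℓ ≤ k−1 other chosen vertices. So at least a 1/k fraction of them form an independent set. Hence v is adjacent to at most 5k cores.

By (7), the vector **1**_{O∖C}/d fractionally hits all the sets N(K). Greedy set cover with sets of size at most 5k costs at most h(5k) times the fractional optimum [15]. We thus find S₀ ⊆ V∖C that meets every N(K) and has weight at most h(5k)·opt/d. Add S₀ to C.

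Every remaining active set X contains an old core, so N[X] meets S₀. By (8), X itself meets S₀. For the rest of the phase, this implies:

$$\text{if a core }K\text{ is disjoint from an active set }X,\text{ then no edge joins them.}\tag{9}$$

To see this, note that K∖N(X) and X∖N(K) both contain vertices of S₀, by (8). By (2), both are active. Minimality of K gives K∖N(X)=K.

In particular, distinct cores are now nonadjacent. So each vertex lies in N(K) for at most five cores K.

**Step 2: primal-dual.** Start with all dual variables y_X equal to zero. Raise y_K at the same rate for all current cores K until some v∉C satisfies Σ_{X: v∈N(X)} y_X=w(v). Add v to C, and continue until no active set remains.

Then scan the vertices added in this step in reverse order. Delete each one whose deletion leaves no active set. Let S be the set of survivors. By construction and by (7),

$$w(S)=\sum_X y_X\,|N(X)\cap S|,\qquad d\sum_Xy_X\le\mathrm{opt}.$$

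Consider a moment of the growth stage with q cores. Let S′ be the set of vertices of S that lie in N(K) for some current core K. We claim that |S′| ≤ 4q.

By reverse deletion, each v∈S′ has a *witness*: a currently active set X_v with N(X_v)∩S={v}. Choose the witnesses to maximize Σ|X_v|². Suppose X_u and X_v intersect and are incomparable. Their intersection and union are active, so each has a neighbor in S. By (1), one is a witness for u and the other for v. This contradicts maximality, so the witnesses form a laminar family.

Add V as a root to obtain a tree. Every leaf contains a core, so there are at most q leaves. Hence at most 2q witnesses have a sibling.

Now let X_v be the only child of its parent Y, and let K be a core with v∈N(K). Since v∈N[Y] and v∉N(Y), we have v∈Y. By (9), K ⊆ Y. Let Z be the smallest tree member containing K. If Z were strictly inside X_v, we would have v∈N(Z), which is impossible for the witness of another vertex. So Z is X_v or Y. Each core therefore accounts for at most two witnesses without a sibling. This proves the claim.

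It follows that Σ_K |N(K)∩S| ≤ 20q at every moment. Therefore w(S) ≤ 20Σ_X y_X ≤ 20·opt/d.

The phase costs at most (21+h(5k))·opt/d. The overall ratio is O(1)+h(k)(21+h(5k))=O(log² k), which proves Theorem 2(b). ∎

## 6. Open questions

For unit weights and fixed m ≥ k, the leading term of the approximation ratio is now determined. For node weights, it remains open whether the factor log k in Theorem 2(a) can be removed. Our arguments do not address m<k.
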